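\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ze}[1]{\zeta_{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\title{Gauss Type Hadamard Difference Sets from a Single Seed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hadamard difference set of order $u^2$ in an abelian group is called naive if each of its
nontrivial character values is $u$ times a root of unity. Schmidt proved that, for $d\ge1$ and
$H$ abelian of order $2^{2d+2}$, there is a non-naive Hadamard difference set in
$\Z_3^2\times H$ exactly when $8\le\exp H\le2^{d+2}$. His construction needs two
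computer-verified seeds and an existence theorem for relative difference sets.
We give a short proof that uses no computer and assumes no existence theorem. It consists of
one seed, given by a closed formula, and a doubling step that leads from $d-1$ to $d$ for
every $d\ge2$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{sec:intro}

Let $G$ be an abelian group of order $4u^2$. We write groups multiplicatively, identify a subset
of $G$ with the sum of its elements in $\Z[G]$, and extend the characters $\chi\in\wh G$
linearly to $\Z[G]$. A \emph{Hadamard difference set (HDS)} of order $u^2$ in $G$ is a
$(4u^2,2u^2-u,u^2-u)$ difference set. Equivalently \cite{turyn}, it is a subset $D$ with
\begin{equation}\label{eq:hds}
|D|=2u^2-u\qquad\text{and}\qquad|\chi(D)|=u\quad\text{for all nontrivial }\chi\in\wh G.
\end{equation}
Following \cite{schmidt}, we call $D$ \emph{naive} if $\chi(D)/u$ is a root of unity for all
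nontrivial $\chi$. By Kronecker's theorem \cite{kronecker}, this holds as soon as all the
numbers $\chi(D)/u$ are algebraic integers.

The classical constructions, most of which are unified in \cite{dj}, give naive HDSs.
The first non-naive examples were found by Schmidt, whose main result we reprove here.

\begin{theorem}[{Schmidt \cite[Thm.~1.1]{schmidt}}]\label{thm:main}
Suppose that $H$ is an abelian group of order $2^{2d+2}$, where $d\ge1$, and put $u=3\cdot2^d$.
A non-naive HDS of order $u^2$ exists in $\Z_3^2\times H$ if and only if
\begin{equation}\label{eq:cond}
8\le\exp H\le2^{d+2}.
\end{equation}
\end{theorem}

Throughout, $W=\Z_3^2$ and $\ze m=e^{2\pi i/m}$. Necessity is a consequence of Turyn's
self-conjugacy method \cite{turyn}; we include the argument for completeness.

\begin{proof}[Proof of necessity]
Let $D$ be a HDS in $W\times H$ and $\exp H=2^e$. Since $2$ is a primitive root modulo $3$ and
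$3$ is a primitive root modulo $4$, there is only one prime ideal above $2$ in
$\Z[\ze{3\cdot2^e}]$, and only one above $3$ in $\Z[\ze{12}]$ \cite[Ch.~2]{washington}.
These ideals are therefore fixed by complex conjugation. For nontrivial $\chi$, the equation
$\chi(D)\overline{\chi(D)}=u^2$ now shows that $2^d$ divides $\chi(D)$, and that $u$ divides
$\chi(D)$ if $e\le2$. So $D$ is naive if $e\le2$.

For the upper bound, write $D=\sum_{w\in W}wD_w$ with $D_w\subseteq H$, and take
$\chi\in\wh H$ of order $2^e$. Some $\chi(D_w)$ is nonzero by \eqref{eq:hds}, and it is
divisible by $2^d$ because
$9\chi(D_w)=\sum_{\psi\in\wh W}\overline{\psi(w)}\,(\psi\chi)(D)$.
Its coordinates in the integral basis $\{\ze{2^e}^{\,j}:0\le j<2^{e-1}\}$ of $\Z[\ze{2^e}]$
are thus multiples of $2^d$, not all zero. Each of them is a difference of two integers
between $0$ and $|\ker\chi|=2^{2d+2-e}$. Hence $2^d\le2^{2d+2-e}$, that is, $e\le d+2$.
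\end{proof}

Every HDS we construct has a character value $\pm u\gamma$, where
\[
\gamma=\tfrac13\sqrt{-3}\,\bigl(\sqrt2+i\bigr).
\]
As $\sqrt2+i=i\,\overline{(1+\ze8+\ze8^3)}$, these HDSs are of \emph{Gauss type} in the sense
of \cite{schmidt}. They are non-naive by the following observation.

\begin{lemma}\label{lem:gamma}
The number $\gamma$ is not a root of unity.
\end{lemma}

\begin{proof}
We have $\gamma^2=-(1+2\sqrt{-2})/3$, so $\gamma^2+\overline\gamma^2=-2/3$ is not an algebraic
integer.
\end{proof}

The proof of sufficiency in \cite{schmidt} starts from two seeds, a HDS $M_1$ and a covering
extended building set $E_3$, which are tabulated in $27$ binary matrices and verified by
computer. It treats $d\le2$ separately, then alternates between two-block and four-block
building sets, and draws on a theorem of Davis and Jedwab on relative difference sets.

We simplify this in three ways. First, we work in subgroups of index $2$ only. The resulting
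step (Section~\ref{sec:frame}) already leads from $d=1$ to $d=2$, so that $E_3$, the building
sets, and the case distinctions on the structure of $H$ are not needed. Second, the same step
gives a proof of the Davis--Jedwab theorem in a few lines (Section~\ref{sec:supply}). Third,
we write $M_1$ as a group ring expression whose character values can be read off
(Section~\ref{sec:seed}). The induction on $d$ is carried out in Section~\ref{sec:closure}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Perfect Array Framework}\label{sec:frame}

It is convenient to replace subsets by $\pm1$ functions, since the trivial character then needs
no special treatment.

\begin{definition}\label{def:array}
An \emph{array} on a finite abelian group $G$ is an element $F\in\Z[G]$ with all coefficients
$\pm1$.
\begin{enumerate}
\item[(i)] $F$ is \emph{perfect} if $|\chi(F)|=\sqrt{|G|}$ for all $\chi\in\wh G$.
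\item[(ii)] $F$ is \emph{perfect relative to} an involution $z\in G$ if $\chi(F)=0$ whenever
$\chi(z)=1$, and $|\chi(F)|=\sqrt{2|G|}$ whenever $\chi(z)=-1$.
\end{enumerate}
\end{definition}

Let $t$ be an involution in an abelian group $K$. An array $F$ on $K/\gen t$ has a \emph{lift}
$\wt F$, the array on $K$ whose coefficient at $k$ is the coefficient of $F$ at $k\gen t$.
For $\chi\in\wh K$ we have
\begin{equation}\label{eq:lift}
\chi(\wt F)=\begin{cases}2\chi(F)&\text{if }\chi(t)=1,\\ 0&\text{if }\chi(t)=-1,\end{cases}
\end{equation}
where in the first case $\chi$ is viewed as a character of $K/\gen t$.

The idea of the next lemma is not new. It underlies the recursive constructions of perfect
binary arrays by Jedwab, Mitchell, Piper and Wild \cite{jm,wild,jmpw}, and the lemma is a
two-block form of the constructions in \cite[Thms.~2.4, 3.2, 4.3]{dj}. A special case of
part~(a) is used in \cite[Cor.~4.2 and Prop.~4.5]{schmidt}.

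\begin{lemma}[Doubling]\label{lem:double}
Let $K$ be a subgroup of index $2$ of a finite abelian group $G$, let $b\in G\setminus K$, and
let $t\in K$ be an involution.
\begin{enumerate}
\item[(a)] Let $F_0$ be a perfect array on $K/\gen t$, and let $R$ be an array on $K$ that is
perfect relative to $t$. Then $F=\wt F_0+bR$ is a perfect array on $G$, and twice any character
value of $F_0$ is a character value of $F$.
\item[(b)] Let $z\ne t$ be another involution of $K$. Let $R_1$ and $R_2$ be arrays on
$K/\gen t$ and $K/\gen{tz}$, each perfect relative to the image of $z$. Then
$\wt R_1+b\wt R_2$ is an array on $G$ that is perfect relative to $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sums are arrays on $G=K\cup bK$, and the quotient groups have order $|G|/4$. Let
$\chi\in\wh G$; we apply \eqref{eq:lift}.

(a) If $\chi(t)=1$, then $\chi(F)=2\chi(F_0)$. If $\chi(t)=-1$, then $\chi(F)=\chi(b)\chi(R)$.
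In both cases $|\chi(F)|=\sqrt{|G|}$. The last assertion holds because every character of
$K/\gen t$ is induced by some $\chi\in\wh G$ with $\chi(t)=1$.

(b) If $\chi(z)=1$, then $\chi$ vanishes on both summands. If $\chi(z)=-1$, then exactly one of
$\chi(t)$, $\chi(tz)$ equals $1$. So $\chi$ vanishes on one summand and has absolute value
$2\sqrt{2|G|/4}=\sqrt{2|G|}$ on the other.
\end{proof}

The subgroup and the involution will always come from the following lemma.

\begin{lemma}[Selection]\label{lem:select}
Let $A$ be an abelian $2$-group with $2^{e+2}\le|A|\le2^{2e+1}$ and $\exp A\le2^{e+1}$, and let
$x\in A$ have order at most $2^e$. Then $A$ has a subgroup $A_0$ of index $2$ with
$\exp A_0\le2^e$ that contains $x$ and an involution $t\notin\gen x$.
\end{lemma}

\begin{proof}
As $|A|<2^{2e+2}$, at most one factor in a cyclic decomposition of $A$ has order $2^{e+1}$.
If there is one, take $A_0=\{a\in A:a^{2^e}=1\}$. Otherwise take any maximal subgroup
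containing $x$, which exists as $\gen x\ne A$. Since $|A_0|>2^e\ge\exp A_0$, the group $A_0$ is
not cyclic. It thus has more than one involution, while $\gen x$ has at most one.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Supply of Relatively Perfect Arrays}\label{sec:supply}

From now on, $L_j=\gen{g_j}$, $j=1,\dots,4$, are the four subgroups of order $3$ of $W$.
In the language of relative difference sets, the next theorem is due to Davis and Jedwab
\cite[Cor.~8.1(i)]{dj}. The base case of our proof is modelled on Turyn's HDSs of order $9$;
see \cite{turyn,turyn84}.

\begin{theorem}[Supply]\label{thm:supply}
Let $c\ge1$, let $S$ be abelian of order $2^{2c+1}$ with $\exp S\le2^{c+1}$, and let $z\in S$ be
an involution. Then there is an array on $W\times S$ that is perfect relative to $z$.
\end{theorem}

\begin{proof}
We use induction on $c$. By Lemma~\ref{lem:select} with $e=c$ and $x=z$, there is a subgroup
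$S_0$ of index $2$ in $S$ with $\exp S_0\le2^c$ that contains $z$ and an involution $t\ne z$.
Fix $b\in S\setminus S_0$.

Suppose $c=1$, so that $S_0=\{1,z,t,tz\}$. Each $T_j=W-2L_j$ is an array on $W$, and hence
\[
R=(1-z)(T_1+tT_2+bT_3-btT_4)
\]
is an array on $W\times S$. Clearly $\chi(R)=0$ if $\chi(z)=1$. For $\chi(z)=-1$ we must show
that $|\chi(R)|=12$. If $\chi$ is nontrivial on $W$, it is trivial on exactly one $L_j$. Then
$\chi(T_j)=-6$ and $\chi$ vanishes on the other three $T_k$, as required. If $\chi$ is trivial
on $W$, then $\chi(T_j)=3$ for all $j$, so
$\chi(R)=6\bigl(1+\chi(t)+\chi(b)(1-\chi(t))\bigr)$, which is $12$ or $12\chi(b)$.

Suppose $c\ge2$. The groups $S_0/\gen t$ and $S_0/\gen{tz}$ have order $2^{2c-1}$ and exponent
at most $2^c$, and $z$ maps to an involution in each. The induction hypothesis therefore gives
the arrays $R_1,R_2$ required by Lemma~\ref{lem:double}(b) for $K=W\times S_0$.
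\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Seed}\label{sec:seed}

Let $H=\gen x\times\gen y\cong\Z_8\times\Z_2$, where $x$ has order $8$ and $y$ has order $2$.
The elements
\begin{align*}
B_1&=(1-x^4)(1+y), & B_2&=(1-x^4)(1-y),\\
B_3&=(1+x^4)(1-y), & B_4&=(1+x^4)(1+y)
\end{align*}
are arrays on $V=\gen{x^4,y}$. Every character takes the value $4$ on one of them and vanishes
on the other three. With $\theta=x^{-1}+x+x^2$, define
\begin{align*}
P_j&=L_j+\theta\,(g_j-g_j^{-1})\qquad(j=1,2),\\
Q&=1-(1+x^2)(g_3+g_3^{-1})-(1-x^2)(g_4+g_4^{-1}).
\end{align*}

\begin{theorem}\label{thm:seed}
The element
\[
M=B_1P_1+xB_2P_2+(x^2B_3+x^3B_4)\,Q
\]
is a perfect array on $W\times H$, and $12\gamma$ is one of its character values.
\end{theorem}

\begin{proof}
Write $M=\sum_{w\in W}wM_w$ with $M_w\in\Z[H]$. The nine components are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
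\begin{tabular}{@{}ll@{}}
\toprule
$w$ & $M_w$\\
\midrule
$1$ & $B_1+xB_2+x^2B_3+x^3B_4$\\
$g_1^{\pm1}$ & $(1\pm\theta)B_1$\\
$g_2^{\pm1}$ & $x(1\pm\theta)B_2$\\
$g_3^{\pm1}$ & $-(1+x^2)(x^2B_3+x^3B_4)$\\
$g_4^{\pm1}$ & $-(1-x^2)(x^2B_3+x^3B_4)$\\
\bottomrule
\end{tabular}
\end{center}
Each is a sum of four terms $\pm x^kB_j$ in which $k$ runs through all residues modulo $4$.
These terms are supported on the four different cosets of $V$ in $H$, so $M$ is an array.

Let $\chi$ be a character of $W\times H$. We show that $|\chi(M)|=12$.

If $\chi(x^4)=-1$, then $\chi(M)$ is $4\chi(P_1)$ or $4\chi(x)\chi(P_2)$. Here $\chi(x)$ is a
primitive eighth root of unity, so $\chi(x^{-1}+x)=\pm\sqrt2$ and $\chi(x^2)=\pm i$. Thus
$|\chi(\theta)|=\sqrt3$. Now $\chi(P_j)=3$ if $\chi(g_j)=1$, and
$\chi(P_j)=\pm\sqrt{-3}\,\chi(\theta)$ otherwise. In both cases $|\chi(P_j)|=3$.

If $\chi(x^4)=1$, then $\chi(M)$ is $4\chi(x^2)\chi(Q)$ or $4\chi(x^3)\chi(Q)$. Here
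$\chi(x^2)=\pm1$, so $\chi(Q)=1-2\chi(g_j+g_j^{-1})$ with $j=3$ or $j=4$. Since
$\chi(g_j+g_j^{-1})\in\{2,-1\}$, we get $\chi(Q)=\pm3$.

Hence $M$ is perfect. Finally, a character with $\chi(x)=\ze8$, $\chi(y)=1$ and
$\chi(g_1)=\ze3$ gives $\chi(M)=4\sqrt{-3}\,(\sqrt2+i)=12\gamma$.
\end{proof}

\begin{remark}
We obtained the formula for $M$ by analysing Schmidt's table for $M_1$. In his additive
coordinates on $W$, take $g_1=(0,1)$, $g_2=(1,1)$, $g_3=(1,0)$ and $g_4=(1,2)$. The elements
with coefficient $+1$ in $M$, translated by $(0,2)\in W$, then form the set $M_1$ of
\cite[Thm.~4.1]{schmidt}. So the example is his, and our contribution is the formula and its
proof.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Closure}\label{sec:closure}

\begin{theorem}\label{thm:closure}
Let $d\ge1$, and let $H$ be an abelian group of order $2^{2d+2}$ satisfying \eqref{eq:cond}.
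Then there is a perfect array on $W\times H$ with $3\cdot2^{d+1}\gamma$ among its character
values.
\end{theorem}

\begin{proof}
We use induction on $d$. If $d=1$, then $H\cong\Z_8\times\Z_2$ and Theorem~\ref{thm:seed}
applies.

Let $d\ge2$ and choose $x\in H$ of order $8$. Lemma~\ref{lem:select} with $e=d+1\ge3$ gives a
subgroup $H_0$ of order $2^{2d+1}$ and exponent at most $2^{d+1}$ that contains $x$ and an
involution $t\notin\gen x$. The group $H_0/\gen t$ has order $2^{2d}$ and exponent at most
$2^{d+1}$, and the image of $x$ in it still has order $8$. By induction, there is a perfect
array $F_0$ on $W\times H_0/\gen t$ with the character value $3\cdot2^d\gamma$. By
Theorem~\ref{thm:supply} with $c=d$, there is an array $R$ on $W\times H_0$ that is perfect
relative to $t$. Now apply Lemma~\ref{lem:double}(a) with $K=W\times H_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
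Only sufficiency remains. Assume \eqref{eq:cond}, put $G=W\times H$, and take the array $F$ of
Theorem~\ref{thm:closure}. All its character values have absolute value $2u$, and one of them
is $2u\gamma$. In particular, the coefficients of $F$ sum to $\pm2u$. Replacing $F$ by $-F$ if
necessary, we may assume that they sum to $-2u$. Then $D=(G+F)/2$ is a subset of $G$ of size
$2u^2-u$, and $\chi(D)=\chi(F)/2$ for all nontrivial $\chi$. So $D$ is a HDS of order $u^2$ by
\eqref{eq:hds}. Some character has $\chi(F)=\pm2u\gamma$, and it is nontrivial because $\gamma$
is not real. Hence $\chi(D)=\pm u\gamma$, and $D$ is non-naive by Lemma~\ref{lem:gamma}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
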